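\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{\sffamily #1}}

\title{Approximation Schemes for Connected Domination\\ and Broadcast in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximability of connected dominating sets in geometric intersection graphs.
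\begin{itemize}
\item For fat objects of similar size, we show that connectivity costs only a factor $1+\eps$: a $\rho$-approximation for weighted covering yields a $(1+\eps)\rho$-approximation for minimum-weight connected dominating set. This gives a PTAS on unit disk graphs and on unit square graphs. For unit disk graphs the best previous ratio was a constant larger than~$4$.
\item For disks whose radii may be chosen, at cost $r^\alpha$ with $\alpha\ge2$, we give a quasi-polynomial time approximation scheme. This is the minimum-energy broadcast problem in the plane, for which only constant-factor approximations were known. In particular, the problem is not APX-hard unless NP has quasi-polynomial time algorithms.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{connected dominating set} of a graph $G$ is a set $D$ of vertices such that $G[D]$ is connected and each vertex outside $D$ is adjacent to $D$. In the weighted problem, every vertex $v$ has a weight $w(v)\ge0$, and we look for such a set of minimum total weight. In a wireless network, $D$ is a set of relays through which one message can reach every station. This application is a main reason for studying domination in intersection graphs of disks.

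The exact complexity of domination in such graphs is well understood. Marx~\cite{Marx} proved that dominating set is W[1]-hard on unit disk graphs and unit square graphs. De Berg, Kisfaludi-Bak and Woeginger~\cite{BKW} extended the hardness to translates of any simple polygon, and proved membership in W[1] for all semi-algebraic shapes of constant complexity. The connected version is W[1]-hard on unit disk graphs as well~\cite{BBK}. In the plane, the best one can hope for is therefore an approximation scheme whose exponent depends on the accuracy. We ask whether the two basic models of broadcasting admit one.

In the first model, all stations have the same range. Without weights, connected dominating set has a PTAS on unit disk graphs~\cite{Cheng}. With weights, the first constant-factor approximation was given by Amb\"uhl, Erlebach, Mihal\'ak and Nunkesser~\cite{AEMN} in 2006. Li and Jin~\cite{LJ} later found a PTAS for weighted domination \emph{without} connectivity. Adding a Steiner tree to its output gives the ratio $4.475+\eps$, which is the best ratio known to us for the connected problem.

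In the second model, each station chooses its range $r$ and pays $r^\alpha$. This \emph{minimum-energy broadcast} problem is NP-hard in the plane~\cite{Clementi} and APX-hard in three dimensions~\cite{Fuchs}. For $\alpha\ge2$ in the plane, the minimum spanning tree gives a constant ratio~\cite{Clementi,Wan}, namely $6$~\cite{Ambuhl}. Caragiannis, Flammini and Moscardelli~\cite{CFM} improved the ratio to $4.2$. To our knowledge, no approximation scheme of any subexponential kind was known, and APX-hardness in the plane had not been ruled out.

The two models share a difficulty. A chain of very cheap stations can carry connectivity over a long distance. Many such chains may cross a given line, and joining them there may be expensive or impossible. So cutting the plane along a shifted grid does not make the parts independent.

\mypara{Our contribution.} We give approximation schemes for both models.

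For the first model we consider the following setting. A family of compact objects in the plane is \emph{tame} if there is a constant $c$ with these properties.
\begin{itemize}
\item Every object has diameter at most $1$ and contains a disk of radius $1/c$.
\item Every object $v$ has a reference point $x_v\in v$. If $u$ and $v$ intersect, then $x_u$ and $x_v$ are joined by a polygonal path $\gamma_{uv}\subseteq u\cup v$ with at most $c$ segments.
\end{itemize}
After scaling, unit disks, unit squares and the translates of a fixed simple polygon are tame. The \emph{covering problem} of a family is the following: given weighted candidate objects and a set of target objects, find a minimum-weight set of candidates that intersects every target.

\begin{theorem}\label{thm:cds}
Suppose that the covering problem of a tame family has a polynomial time $\rho$-approximation algorithm. Then, for every fixed $\eps>0$, minimum-weight connected dominating set has a polynomial time $(1+\eps)\rho$-approximation algorithm on the intersection graphs of this family.
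\end{theorem}

For unit disks and unit squares, the covering problem asks to cover the centers of the targets by disks or squares of twice the size. It has a PTAS for disks by Li and Jin~\cite{LJ}, and for squares by Erlebach and van Leeuwen~\cite{EvL}.

\begin{corollary}
Minimum-weight connected dominating set has a PTAS on unit disk graphs and on unit square graphs.
\end{corollary}

By the W[1]-hardness mentioned above, the running time for unit disks cannot be improved to $f(\eps)n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W[1]}$.

\begin{remark}[Input and model of computation]
The input includes the objects. We work on the real RAM, and we assume that intersections, reference points, inscribed disks and the paths $\gamma_{uv}$ can be computed in polynomial time. Both algorithms are deterministic.
\end{remark}

In the second model we are given a set $P$ of $n$ points and a source $s\in P$. A \emph{transmission} $(p,r)$ with $p\in P$ costs $r^\alpha$. It creates an arc from $p$ to every point of $P$ in the closed disk of radius $r$ around $p$. The task is to find a cheapest set of transmissions with which $s$ reaches all of $P$.

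\begin{theorem}\label{thm:meb}
For every fixed $\alpha\ge2$, minimum-energy broadcast in the plane has a $(1+\eps)$-approximation algorithm with running time $n^{O(\eps^{-2}\log^7n)}$.
\end{theorem}

Both proofs cut along cheap chains instead of across them. This idea goes back to the planar TSP scheme of Arora, Grigni, Karger, Klein and Woloszyn~\cite{AGKKW}. The work closest to Theorem~\ref{thm:cds} is the PTAS of Cohen-Addad, Colin de Verdi\`ere, Klein, Mathieu and Meierfrankenfeld~\cite{CCKMM} for weighted connected domination in graphs of bounded genus. They contract a small part of a known solution to reach width $O(\log n)$, and then run a single-exponential dynamic program. Lemma~\ref{lem:contract} is a variant of their contraction theorem. Intersection graphs have large cliques and keep a large treewidth after such a contraction. What we add is a reduction, using also shifting~\cite{HM}, to a graph of constant-size gadgets whose treewidth is logarithmic. The proof of Theorem~\ref{thm:meb} guesses a cheap separator, as do the schemes following Adamaszek and Wiese~\cite{AW}. Its new ingredient is a separator that is cheap to connect and meets only a small fraction of the unknown optimal disks (Lemma~\ref{lem:sep}).

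We use two standard facts throughout. First, a graph of treewidth $t$ with weights on its vertices has $t+1$ vertices whose removal leaves only components of at most half the total weight. Second, we have the following.

\begin{lemma}[\cite{DFHT}]\label{lem:dfht}
Let $r\ge1$. If every vertex of a planar graph is within distance $r$ of a given set of $M$ vertices, then the graph has treewidth $O(r\sqrt M)$.
\end{lemma}

For planar graphs, a tree decomposition whose width is optimal up to a constant factor can be found in polynomial time~\cite{ST}.

\section{Objects of similar size}

In this section $G$ is the connected intersection graph of $n$ objects from a tame family, and $\OPT$ is the minimum weight of a connected dominating set. We write $N[\cdot]$ and $N(\cdot)$ for closed and open neighborhoods in $G$. Hidden constants depend only on $c$. Theorem~\ref{thm:cds} follows from an improvement step.

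\begin{lemma}\label{lem:improve}
Given a connected dominating set $T$ and $\delta\in(0,1)$, we can compute a connected dominating set of weight at most $(1+O(\delta))\rho\cdot\OPT+O(\delta)\,w(T)$. This takes $n^{O(1/\delta^3)}$ time and calls to the covering algorithm.
\end{lemma}

To see this, find the smallest number $\lambda$ such that the objects of weight at most $\lambda$ induce a graph with a component that dominates $G$. This component has weight at most $n\lambda\le n\cdot\OPT$. Starting from it, apply Lemma~\ref{lem:improve} $O(\log(n/\delta))$ times, with $\delta$ a small multiple of $\eps$.

The plan for Lemma~\ref{lem:improve} is as follows. We buy a light subset $Y$ of $T$. The objects not dominated by $Y$ then fall into pieces of bounded diameter, and each piece can be summarized by a table of constant size. It remains to choose table entries that connect the components of $Y$, and $Y$ is chosen so that this last problem has logarithmic treewidth. We first need a lemma on planar graphs.

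\begin{lemma}\label{lem:contract}
Let $H$ be a planar graph with $N\ge2$ vertices, and let $\cT\subseteq H$ be a tree such that every vertex of $H$ is within distance $r=O(1)$ of $\cT$. Given $\delta\in(0,1)$, we can compute in polynomial time sets $F_1,\dots,F_R\subseteq E(\cT)$ such that every edge lies in at most $3\delta R$ of them, and each contracted graph $H/F_i$ has treewidth $O(\delta^{-1}\log N)$.
\end{lemma}

\begin{proof}
It suffices to do the following: given nonnegative weights on $E(\cT)$ with total $W$, find one set $F$ of weight at most $\delta W$ for which $H/F$ has the stated treewidth. Indeed, start with unit weights, and double the weights of the edges of $F$ after each of $R=\lceil\delta^{-1}\log_2N\rceil$ rounds. The final total is at most $N(1+\delta)^R\le N2^{2\delta R}$. So an edge is chosen at most $\log_2N+2\delta R\le3\delta R$ times.

Root $\cT$, let $a$ be a sufficiently large constant, and let $K\ge2a$. We construct $F$ recursively, contracting its edges as we go. A call receives a set $C$ of vertices not yet processed, and a set $\partial$ of at most $2aK$ vertices of the contracted graph that contains all outside neighbors of $C$. In the first call, $\partial$ consists of the root and $C$ of all other vertices.

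Let $H_C$ be the current graph induced on $C\cup\partial$. The parent edges of the vertices of $C\cap V(\cT)$ form a forest with root set $\partial$. Let $W_C$ be its weight. Every vertex of $H_C$ is within distance $r$ of this forest, since a shortest path to $\cT$ either stays in $C$ or meets $\partial$.

Replace every vertex of the forest by a path of zero-weight forest edges, and distribute its incident edges along this path in their cyclic order. This keeps the graph planar and makes the forest subcubic. Now scan the forest bottom-up, and delete the child edges of a vertex whenever the weight still attached below it exceeds $W_C/K^2$. This happens at most $K^2$ times. Since $|\partial|\le K^2$, we are left with $O(K^2)$ trees, each of weight at most $W_C/K^2$. Contracting these trees gives a planar graph of treewidth $O(K)$, by Lemma~\ref{lem:dfht}.

Take two balanced separators of this graph, one for the vertices of $C$ and one for those of $\partial$, counting each expanded vertex at one of its copies. In $H_C$ they correspond to at most $aK$ sets, each a single vertex or a subtree of the forest of weight at most $W_C/K^2$. After these sets are removed, every component contains at most half of $C$ and at most half of $\partial$.

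Add the edges of these subtrees to $F$. Create a bag consisting of $\partial$ and the at most $aK$ vertices that the sets have become. Then recurse on each component of what remains of $C$, with its neighbors as the new set $\partial$. There are at most $aK+|\partial|/2\le2aK$ such neighbors.

Each tree of the forest contains just one vertex of $\partial$. Hence later calls may enlarge a vertex of $\partial$, but they never merge two of them. The bags therefore form a tree decomposition of $H/F$, of width at most $3aK$. A call adds weight at most $aW_C/K$ to $F$. Calls at the same depth have disjoint sets $C$, and the depth is $O(\log N)$. So $K=\Theta(\delta^{-1}\log N)$ gives weight at most $\delta W$.
\end{proof}

\mypara{Groups.} Every object contains a point of the lattice $\frac1c\mathbb Z^2$, and we assign it to one such point. The objects assigned to the same point form a \emph{group}. A group is a clique, and the objects meeting a unit square belong to $O(1)$ groups. Keeping one edge for each pair of groups gives the following.

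\medskip\noindent$\triangleright$ {\sffamily Observation.} \emph{Every set $S$ of objects has a subset $S^\circ$ with $O(1)$ objects per group, such that $S^\circ$ meets every group that $S$ meets, and any two groups joined by an edge of $G[S]$ are joined by an edge of $G[S^\circ]$.}

\mypara{Choosing the set $Y$.} For a set $S$ of objects, its \emph{drawing} $D(S)$ is the union of the points $x_v$ for $v\in S$ and the paths $\gamma_{uv}$ for the edges $uv$ of $G[S]$. It lies in the union of the objects of $S$.

Let $\Gamma=D(T^\circ)$. This set is connected, and every unit square meets $O(1)$ of its segments. Every point of every object is within distance $3$ of $\Gamma$. Take the squares of the unit grid that are within distance $5$ of $\Gamma$, and subdivide them by $\Gamma$. We call the vertices, open edges and open faces of this subdivision \emph{atoms}. There are $O(1)$ atoms per square.

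Let $H$ be the graph on the atoms in which two atoms are adjacent if one lies in the closure of the other. This graph is planar and has $O(n)$ vertices. The atoms met by a connected polygonal set inside the squares induce a connected subgraph of $H$. Let $\cT$ be a spanning tree of the subgraph induced by the atoms in $\Gamma$. Every atom is within distance $O(1)$ of $\cT$. For each edge $f$ of $\cT$, fix an edge $e(f)$ of $G[T^\circ]$ whose path contains both atoms of $f$.

Apply Lemma~\ref{lem:contract} to $H$ and $\cT$, and let $B=\lceil1/\delta\rceil$. For $F\in\{F_1,\dots,F_R\}$ and $b\in\{0,\dots,B-1\}$, consider the vertical and horizontal lines whose coordinate lies in $b+B\mathbb Z$. Let $Y\subseteq T$ consist of
\begin{itemize}
\item both endpoints of $e(f)$, for all $f\in F$, and
\item all objects of $T$ within distance $1$ of one of the lines.
\end{itemize}
Since $T$ is dominating, every object that meets a line belongs to $N[Y]$.

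Suppose $F$ and $b$ are chosen uniformly at random, and fix an object $v$. It intersects $O(1)$ objects of $T^\circ$, each of which is an endpoint of $e(f)$ for $O(1)$ edges $f$. It is within distance $2$ of a line with probability $O(\delta)$. Hence $\Pr[v\in N[Y]]=O(\delta)$. Fix an optimal solution $D^*$. By Markov's inequality, some choice of $F$ and $b$ satisfies
\begin{equation}\label{eq:Y}
w(Y)=O(\delta)\,w(T)\qquad\text{and}\qquad w(D^*\cap N[Y])=O(\delta)\,\OPT .
\end{equation}
The algorithm tries all choices. We assume for now that $Y\neq\emptyset$.

\mypara{Terminals, pieces and links.} A \emph{terminal} is a component of $G[Y]$, and a \emph{piece} is a component of $G-N[Y]$. Distinct terminals have disjoint drawings. A group meets at most one terminal and at most one piece. No object of a piece meets a line, so each piece lies in a $B\times B$ square.

Let $C$ be a piece and let $v\in N(C)$, so that $v\in N[Y]\setminus Y$. Choose neighbors $u\in C$ and $y\in Y$ of $v$. Follow $\gamma_{uv}$ and then $\gamma_{vy}$, from $x_u$ up to the first point of $D(Y)$. Let $\tau(C,v)$ be the terminal whose drawing contains this point, and call the part of the path before this point the \emph{approach} of $v$. The point lies in $u\cup v\cup y$, and $u$ intersects no object of $Y$. So $v$ or $y$ intersects an object of $\tau(C,v)$, and in both cases $v$ is adjacent to $\tau(C,v)$. The \emph{terminals of $C$} are the terminals $\tau(C,v)$ for $v\in N(C)$. There are $O(B^2)$ of them.

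Next consider all walks $y,u,v,y'$ in $G$ with $y,y'\in Y$, where consecutive objects may be equal. Follow the drawing of such a walk. As above, every terminal whose drawing we meet contains or is adjacent to $u$ or $v$. Whenever an open stretch that avoids $D(Y)$ leads from a terminal $\sigma$ to a different terminal $\sigma'$, we record this stretch and the set $\{u,v\}$ for the pair $\{\sigma,\sigma'\}$. Note that $\sigma\cup\sigma'\cup\{u,v\}$ induces a connected subgraph of $G$. For each pair that has a record, we keep one record whose set has minimum weight. We call it a \emph{link}, with terminals $\sigma$ and $\sigma'$.

Pieces and links are called \emph{gadgets}. Let $\widehat G$ be the bipartite graph that joins each gadget to its terminals.

\begin{lemma}\label{lem:tw}
The graph $\widehat G$ has treewidth $O(\delta^{-1}\log n)$.
\end{lemma}

\begin{proof}
We give each vertex of $\widehat G$ a connected \emph{footprint} in the plane. For a terminal it is its drawing. For a piece it is its drawing together with the approaches of its neighbors. For a link it is the recorded stretch. Each footprint meets a connected set of vertices of $H/F$. If two vertices of $\widehat G$ are adjacent, then their two sets intersect or are adjacent in $H/F$.

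We claim that each vertex of $H/F$ is met by $O(1)$ footprints. Suppose first that the vertex is a single atom. It lies in a unit square. Only $O(1)$ terminals and pieces come within a constant distance of this square, and there is at most one link per pair of terminals, so the claim holds. Suppose next that the vertex arises by contraction. Then its atoms form a connected subset of $D(Y)$, so they lie in the drawing of one terminal. They avoid all other footprints, because the footprints of gadgets are disjoint from $D(Y)$.

Now take a tree decomposition of $H/F$, and replace each bag by the set of vertices of $\widehat G$ whose footprints meet it. The result is a tree decomposition of $\widehat G$, and its bags are larger by a constant factor.
\end{proof}

\mypara{Options.} Each gadget gets a list of \emph{options}. An option is a set of objects together with a partition of the terminals of the gadget. A link has two options: the empty set, which leaves its two terminals separate, and its recorded set, which joins them.

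For a piece $C$, let $L_C$ be the graph obtained from $G[N[C]]$ by adding one vertex for each terminal of $C$ and joining every $v\in N(C)$ to $\tau(C,v)$. For $S\subseteq N[C]$, let $L_C(S)$ be the subgraph induced by $S$ and the terminals. We call $S$ \emph{anchored} if every component of $L_C(S)$ contains a terminal. A \emph{local solution} is an anchored set that dominates $C$. Its partition is the one given by the components of $L_C(S)$.

\begin{lemma}\label{lem:table}
With $n^{O(B^2)}$ time and calls to the covering algorithm, we can compute a list of local solutions for $C$ with the following property. For every local solution $S$, the list contains one of weight at most $\rho\,w(S)$ whose partition is equal to or coarser than that of $S$.
\end{lemma}

\begin{proof}
Enumerate all anchored sets $Z\subseteq N[C]$ of size $O(B^2)$. For each $Z$, call the covering algorithm with the targets $C\setminus N[Z]$, and with those objects of $N[C]$ as candidates that share a group with an object of $Z$. If a cover exists, add the output to $Z$. The result is a local solution whose partition is equal to or coarser than that of $Z$. Keep the lightest result for each partition.

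Given $S$, let $Z$ consist of $S^\circ$ and, for every group and terminal that are joined by an edge of $L_C(S)$, the object of one such edge. Then $|Z|=O(B^2)$. Since groups are cliques, $Z$ is anchored and has the same partition as $S$. The set $S\setminus Z$ is a feasible cover in the call for $Z$. So this call yields weight at most $w(Z)+\rho\,w(S\setminus Z)$.
\end{proof}

These local solutions are the options of $C$. A \emph{selection} picks one option for each gadget, and its weight is the sum of the weights of these options. It is \emph{connecting} if the chosen partitions together join all terminals into one class. In that case $Y$ and the chosen sets form a connected dominating set of $G$.

\begin{lemma}\label{lem:selection}
Some connecting selection has weight at most $\rho\big(\OPT+O(w(D^*\cap N[Y]))\big)$.
\end{lemma}

\begin{proof}
Let $D_Y=D^*\cap N[Y]$. This set is nonempty because $D^*$ dominates $Y$. For each piece $C$, the set $S_C=D^*\cap N[C]$ dominates $C$. It is anchored, since a path in $D^*$ from $C$ to $D_Y$ leaves $C$ through $N(C)$. We select the option that Lemma~\ref{lem:table} provides for $S_C$. An object outside $D_Y$ lies in at most one set $S_C$, and an object of $D_Y$ lies in $O(1)$ of them. So these options have total weight at most $\rho(\OPT+O(w(D_Y)))$.

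For $v\in D_Y$, let $\Theta(v)$ be the set of terminals that contain $v$ or are adjacent to it. This set is nonempty and has size $O(1)$. Choose a spanning subgraph of $G[D_Y]$ that has the same components and bounded degree, by taking a path in each group and one edge for each adjacent pair of groups. Let $uv$ be an edge of this subgraph, or let $u=v\in D_Y$. For all $\sigma\in\Theta(u)$ and $\sigma'\in\Theta(v)$, take a walk $y,u,v,y'$ with $y\in\sigma$ and $y'\in\sigma'$. The pairs recorded along this walk form a chain from $\sigma$ to $\sigma'$. There are $O(1)$ such pairs, and the link of each has weight at most $w(u)+w(v)$. We select the joining option for all these links and the empty option for the others. This adds weight $O(w(D_Y))$.

The links join all terminals in the sets $\Theta(v)$, as $v$ ranges over one component of $G[D_Y]$. Suppose that $v,v'\in D_Y$ are joined by a path in $D^*$ whose interior is nonempty and avoids $N[Y]$. The interior lies in one piece $C$, so the option of $C$ joins $\tau(C,v)\in\Theta(v)$ and $\tau(C,v')\in\Theta(v')$. Finally, $D^*$ is connected, and every terminal lies in some $\Theta(v)$. Hence the selection is connecting.
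\end{proof}

To find the best selection we use a theorem of Bodlaender, Cygan, Kratsch and Nederlof.

\begin{theorem}[\cite{BCKN}]\label{thm:rank}
Given a set $\cA$ of weighted partitions of a set of size $t$, one can compute in time $|\cA|\,2^{O(t)}$ a subset $\cA'\subseteq\cA$ of size at most $2^t$ with the following property. For every partition $q$, the minimum weight of a partition whose join with $q$ has a single class is the same in $\cA'$ as in $\cA$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Take the tree decomposition constructed in Lemma~\ref{lem:tw}. In every bag, replace each gadget by its terminals, and add one fixed terminal to all bags. The width is now $t=O(\delta^{-3}\log n)$, and the terminals of each gadget lie in a common bag. Convert this into a nice tree decomposition in which each gadget is introduced exactly once, and whose root bag contains only the fixed terminal.

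We process the decomposition bottom-up. At each node we consider selections for the gadgets introduced so far that join every forgotten terminal to some terminal of the bag. We store the partitions that they induce on the bag, with their weights. Introducing a terminal adds a singleton class. Forgetting a terminal discards the partitions in which it is a singleton, and deletes it from the others. Introducing a gadget, or merging two branches, takes all pairwise joins.

After each step we apply Theorem~\ref{thm:rank}. This is safe, because the rest of a connecting selection interacts with the stored part only through a partition $q$ of the bag. So we find a connecting selection of minimum weight in time $2^{O(t)}n^{O(1)}=n^{O(1/\delta^3)}$. Together with $Y$ it has the claimed weight, by Lemma~\ref{lem:selection} and~\eqref{eq:Y}.

It remains to treat the case $Y=\emptyset$. Then $G$ is a single piece. We run the enumeration of Lemma~\ref{lem:table} over the nonempty connected sets $Z$ instead of the anchored ones. The choice $Z=(D^*)^\circ$ gives weight at most $\rho\cdot\OPT$.
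\end{proof}

\section{Disks of arbitrary size: minimum-energy broadcast}

In this section we prove Theorem~\ref{thm:meb}. Hidden constants depend only on $\alpha$. We may assume that the points of $P$ are distinct. Let $\Del$ be a Delaunay triangulation of $P$, and let $\cT\subseteq\Del$ be a Euclidean minimum spanning tree, rooted at $s$. Its degrees are at most $6$. An edge $xy$ has cost $|xy|^\alpha$. For $U\subseteq P\setminus\{s\}$, let $W(U)$ be the total cost of the parent edges of the points of $U$. We use the following known facts.
\begin{itemize}
\item The points of $P$ in any closed disk induce a connected subgraph of $\Del$.
\item For $\alpha\ge2$, the minimum spanning tree of any set of points in a disk of radius $r$ has cost $O(r^\alpha)$. Consequently $W(P\setminus\{s\})=O(\OPT)$~\cite{Wan,Ambuhl}.
\end{itemize}
To \emph{buy} an edge $xy$ means to pay for the two transmissions $(x,|xy|)$ and $(y,|xy|)$.

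We give an overview before the formal proof. We guess a balanced separator of $\Del$ that consists of few connected sets, and we buy edges so that each of them acts as a single station. We also guess the few expensive transmissions of the optimum. By the first fact above, every other transmission that serves both sides contains a point of the separator, and we pay for such a transmission on both sides. The two sides then interact only through the order in which a polylogarithmic number of stations are informed. The main task is to find a separator for which these double payments are small.

\mypara{Subproblems.} A subproblem $I$ consists of the following data.
\begin{itemize}
\item Disjoint sets $U,\partial\subseteq P$ with $s\in\partial$, such that every Delaunay neighbor of a point of $U$ lies in $U\cup\partial$.
\item A set $\cB$ of prepaid transmissions with centers in $\partial$. Two points of $\partial$ are in the same \emph{class} if they can reach each other using $\cB$.
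\item A list $q_0,\dots,q_m$ of points of $\partial$, possibly with repetitions, that contains a point of every class.
\item A set $J\subseteq\{1,\dots,m\}$ of \emph{requests}.
\end{itemize}
A \emph{solution} is a set $\cS$ of transmissions with centers in $U\cup\partial$ such that, using $\cB\cup\cS$, every point of $U$ is reachable from the list, and $q_j$ is reachable from $\{q_0,\dots,q_{j-1}\}$ for every $j\in J$. Let $\OPT(I)$ be the minimum cost of a solution. We may assume that an optimal solution has at most one transmission per center, and that its radii are distances between points of $P$. The original problem has $U=P\setminus\{s\}$, $\partial=\{s\}$, $\cB=J=\emptyset$ and the list $(s)$.

It is convenient to \emph{run} a solution as follows. For $j=0,\dots,m$ in turn, we first \emph{activate} $q_j$ if it is not yet informed. Then we fire available transmissions with informed centers, one at a time, as long as an unfired one exists. Every turn and every firing happens at its own time step. The \emph{time} of a point is the step in which it becomes informed. Every point of $U\cup\partial$ gets a time, and no request is activated. Each point that is not activated has an \emph{informer}, which is the transmission that informed it. The center of the informer has a smaller time.

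If $U=\emptyset$, then it suffices to keep, for each class, the informer of one of its earliest points. So we can solve $I$ exactly in time $n^{O(m+1)}$.

\begin{lemma}\label{lem:clusters}
Given $r_0>0$, we can partition $P$ in polynomial time into \emph{clusters} that are connected in $\Del$ and have diameter $O(r_0)$, such that every disk of radius at most $r_0$ meets $O(1)$ clusters.
\end{lemma}

\begin{proof}
Take a maximal set of \emph{net points} in $P$ with pairwise distances greater than $r_0$. The disks of radius $r_0$ around them cover $P$. Color the net points with $O(1)$ colors so that disks of the same color are disjoint, and process the colors in order.

For a net point $z$, consider the components that the unassigned points in its disk induce in $\Del$. The point $z$ lies in no other disk, so it is unassigned. Its component becomes a new cluster. Every other component is adjacent to an assigned point in the same disk, and it joins the cluster of that point.

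Each color increases the maximum distance from a net point to the points of its cluster by at most $2r_0$. The last claim follows because the net points are more than $r_0$ apart.
\end{proof}

\mypara{A cheap separator.} Let $K\ge\log_2n$ be an integer to be fixed later. Consider a subproblem with $U\ne\emptyset$ and an optimal solution $\cS$. Let $M$ be a number between $\cost(\cS)+W(U)$ and twice this value. The sum has at most $2n$ terms of the form $|xy|^\alpha$, so we can choose $M=2^i|xy|^\alpha$ with $0\le i\le\log_2(4n)$. Put
\[
\theta=M/K^2\qquad\text{and}\qquad r_0=\theta^{1/\alpha}.
\]
A transmission of $\cS$ is \emph{light} if its radius is at most $r_0$, and \emph{heavy} otherwise. There are at most $K^2$ heavy transmissions.

Form the clusters for $r_0$. For a cluster $Q$, let $\nu(Q)$ be the total cost of the light transmissions whose disks contain a point of $Q$. For any $A\subseteq P$, let $\nu(A)$ be the sum of $\nu(Q)$ over the clusters that meet $A$. We have
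\begin{equation}\label{eq:nu}
\nu(P)=O(M)\qquad\text{and}\qquad\nu(Q)=O(\theta)\ \text{ for every cluster }Q .
\end{equation}
The first bound holds because a light disk meets $O(1)$ clusters. For the second, note that all disks counted in $\nu(Q)$ lie within distance $O(r_0)$ of each other. Among their centers, take one with the smallest time. A single transmission of radius $O(r_0)$ from this center can replace all of them, and $\cS$ is optimal.

A \emph{strand} is a cluster or a path in $\cT$. The \emph{top} of a path is its point closest to the root. To \emph{connect} a cluster $Q$, we buy a minimum spanning tree of $Q\cap U$. To connect a path, we buy the parent edges of its points in $U$, other than the top.

\begin{lemma}\label{lem:sep}
There are $O(K\log n)$ strands, each with $\nu$-value $O(\theta)$ and connection cost $O(\theta)$, whose union $X$ has the following property: every component of $\Del-X$ contains at most $|U|/2$ points of $U$.
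\end{lemma}

\begin{proof}
Give each parent edge of a point of $U$ its cost as weight, and give the other edges of $\cT$ weight zero. As in the proof of Lemma~\ref{lem:contract}, we delete $O(K^2)$ edges so that $\cT$ falls into subtrees of weight at most $\theta$. Any path inside one of these subtrees has connection cost at most $2\theta$. Any cluster has connection cost $O(\theta)$. It remains to control $\nu$.

Let $\kappa$ be a constant with $\nu(Q)\le\kappa\theta$ for all clusters. Choose a maximal family of paths, called \emph{cores}, such that each core lies in one subtree, each core has $\nu$-value between $\theta$ and $(\kappa+1)\theta$, and no cluster meets two cores. By~\eqref{eq:nu} there are $O(K^2)$ cores. Let $A$ consist of the points of all clusters that meet a core, together with the roots of the subtrees.

Let $x\notin A$. Follow the parent edges from $x$, and stop just before the first point of $A$. This path lies in one subtree, and it meets no cluster that meets a core. Its $\nu$-value is less than $\theta$, since otherwise its shortest prefix of value at least $\theta$ could be added to the cores.

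Apply the heavy-path decomposition to the rooted forest $\cT-A$. It partitions the forest into vertical paths, such that the path from any point to its root meets $O(\log n)$ of them. By the previous paragraph, each of these vertical paths has $\nu$-value less than $\theta$. We now partition $P$ into the following parts, each connected in $\Del$:
\begin{enumerate}
\item the cores;
\item the roots of subtrees that lie in no cluster meeting a core, as singletons;
\item for each cluster that meets a core, the components left after removing the core from it;
\item the vertical paths.
\end{enumerate}
Contracting the parts gives a planar graph. A part of type 3 is adjacent to a core, and a part of type 4 is within distance $O(\log n)$ of a part contained in $A$. So every part is within distance $O(\log n)$ of the $O(K^2)$ parts of types 1 and 2. By Lemma~\ref{lem:dfht} the graph has treewidth $O(K\log n)$. Hence there are $O(K\log n)$ parts whose removal leaves at most $|U|/2$ points of $U$ in each component. Replace each chosen part of type 3 by its whole cluster. All chosen sets are now strands with the required bounds.
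\end{proof}

\mypara{Splitting a subproblem.} A \emph{split} of $I$ is obtained by the following choices.

First choose a value $M=2^i|xy|^\alpha$ as above, and $O(K\log n)$ strands whose union $X$ has the balance property of Lemma~\ref{lem:sep}. Also choose a set $\cH$ of at most $K^2$ transmissions with centers in $U\cup\partial$, whose radii are distances between points of $P$. Let $\partial'$ consist of $\partial$, the set $X\cap U$, and the centers of $\cH$. Let $\cB'$ consist of $\cB$, $\cH$, and the transmissions that connect the strands.

Consider a point of $U$ on a chosen path, other than the top. Its parent lies on the path and in $U\cup\partial$. So bought edges lead from the point to $\partial$ or to the top. Thus all centers of $\cB'$ lie in $\partial'$, and each strand creates at most one new class. The number of classes grows by $O(K^2)$.

By a fixed greedy rule, distribute the components of $\Del-X$ over two sides, each containing at most $2|U|/3$ points of $U$. Let $U_1$ and $U_2$ be the points of $U\setminus\partial'$ on the two sides. All Delaunay neighbors of $U_i$ lie in $U_i\cup\partial'$.

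Finally, insert into the list, at any positions after $q_0$, at most one new entry for each class of $\partial'$, so that every class is represented. Distribute the old requests and all new entries over two request sets $J_1$ and $J_2$. This defines two subproblems $I_1$ and $I_2$, where $I_i$ has the data $U_i$, $\partial'$, $\cB'$, the new list and $J_i$.

If $\cS_1$ and $\cS_2$ solve $I_1$ and $I_2$, then $(\cB'\setminus\cB)\cup\cS_1\cup\cS_2$ solves $I$. Indeed, by induction along the new list, every new entry and every old request is reachable from old entries that precede it. Every point of $U_1\cup U_2\cup\partial'$ is reachable from the new list, and hence from the old one.

\begin{lemma}\label{lem:split}
If $U\ne\emptyset$, then some split satisfies
\[
\cost(\cB'\setminus\cB)+\OPT(I_1)+\OPT(I_2)\le\OPT(I)+O\Big(\frac{\log n}{K}\Big)\big(\OPT(I)+W(U)\big).
\]
\end{lemma}

\begin{proof}
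Use the strands of Lemma~\ref{lem:sep}, and let $\cH$ be the set of heavy transmissions of $\cS$. Both $\nu(X)$ and the cost of connecting the strands are $O(\theta K\log n)=O(M\log n/K)$.

We distribute the light transmissions $(p,r)$ of $\cS$ over two sets $\cS_1$ and $\cS_2$.
\begin{itemize}
\item Suppose $p\in\partial'$. Put $(p,r)$ into $\cS_i$ for each $i$ such that its disk meets $U_i$. If the disk meets neither $U_1$ nor $U_2$, put it into $\cS_1$.
\item Suppose $p\in U_i$. Put $(p,r)$ into $\cS_i$. If its disk also meets $U_{3-i}$, then it contains a point $p'\in\partial'$, because the points in the disk are connected in $\Del$. In this case put the \emph{copy} $(p',2r)$ into $\cS_{3-i}$.
\end{itemize}
A transmission is charged more than once only if its disk meets both $U_1$ and $U_2$. Such a disk contains a point of $X$. So the total extra cost is at most $2^\alpha\nu(X)$. It remains to choose the list and the requests so that $\cS_i$ solves $I_i$.

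Run $\cB'\cup\cS$ with the old list. In each class of $\partial'$, choose a point of smallest time as its \emph{leader}. Every leader that was not activated becomes a new entry. We order the new list by placing each old entry at the step of its turn and each new entry at its time, breaking ties arbitrarily. In this way every leader, activated or not, appears in the list at its own time.

We claim that, using $\cB'\cup\cS_i$, every point $x\in U_i\cup\partial'$ is reachable from the entries placed no later than the time of $x$. If $x\in\partial'$, then $x$ is reachable from its leader. For $x\in U_i$ we use induction on the time. Let $(p,r)$ be the informer of $x$. If $p\in U_i\cup\partial'$, then this transmission belongs to $\cB'\cup\cS_i$, and the claim holds for $p$. If $p\in U_{3-i}$, then $\cS_i$ contains the copy $(p',2r)$, whose disk contains $x$. The point $p'$ lies in the disk of $(p,r)$, so its time is at most that of $x$. Since $p'\in\partial'$, the claim holds for $p'$, and therefore for $x$.

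In particular, all of $U_i$ is reachable from the list. An old request was informed before its turn, so the leader of its class precedes it. It is thus satisfied by $\cB'$ alone, and we put it into $J_1$. For a new entry, let $(p,r)$ be its informer, and choose $i$ such that $(p,r)\in\cB'\cup\cS_i$. Then $p\in U_i\cup\partial'$, and $p$ has a strictly smaller time than the entry. By the claim, the entry is reachable from earlier entries, and we put it into $J_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meb}]
If $U=\emptyset$, the algorithm solves the subproblem exactly. Otherwise it tries all splits, solves both parts recursively, and returns the cheapest combination. Let $\ALG(I)$ be the cost of its output, and let $\eta=O(\log n/K)$ be the factor in Lemma~\ref{lem:split}. We show by induction that, if at most $d$ levels of recursion remain, then
\[
\ALG(I)\le(1+\eta)^d\big(\OPT(I)+W(U)\big)-W(U).
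\]
This is clear for $U=\emptyset$. Otherwise put $g=(1+\eta)^{d-1}$ and use the split of Lemma~\ref{lem:split}. Since $W(U_1)+W(U_2)\le W(U)$ and $g\ge1$,
\begin{align*}
\ALG(I)&\le g\big(\cost(\cB'\setminus\cB)+\OPT(I_1)+\OPT(I_2)\big)+(g-1)W(U)\\
&\le g(1+\eta)\big(\OPT(I)+W(U)\big)-W(U).
\end{align*}
The recursion has depth $O(\log n)$, and $W(P\setminus\{s\})=O(\OPT)$. So $K=\Theta(\eps^{-1}\log^2n)$ gives cost at most $(1+\eps)\OPT$ for the original problem.

Every subproblem has $O(K^2\log n)$ classes, so its list has length $O(K^2\log^2n)$. A strand is specified by at most two points. Hence there are $n^{O(K^2\log^2n)}$ splits per call, and the total running time is $n^{O(K^2\log^3n)}=n^{O(\eps^{-2}\log^7n)}$.
\end{proof}

\section{Conclusion}

We have given approximation schemes for the two basic models of broadcasting in the plane. For stations of equal range, weighted connected domination has a PTAS. More generally, for fat objects of similar size, connectivity adds only a factor $1+\eps$ to the ratio of the covering problem. For stations with adjustable ranges our scheme runs in quasi-polynomial time, and we do not obtain a PTAS. The following questions remain open.
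\begin{itemize}
\item Does minimum-energy broadcast in the plane have a PTAS for $\alpha\ge2$?
\item Does it have an approximation scheme for $1<\alpha<2$? In this range the spanning tree can be much more expensive than the optimum, so our charging argument fails.
\item Does Theorem~\ref{thm:cds} extend to disks of arbitrary radii with arbitrary weights?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AW} A.~Adamaszek and A.~Wiese. Approximation schemes for maximum weight independent set of rectangles. In \emph{FOCS}, 2013.
\bibitem{Ambuhl} C.~Amb\"uhl. An optimal bound for the MST algorithm to compute energy efficient broadcast trees in wireless networks. In \emph{ICALP}, 2005.
\bibitem{AEMN} C.~Amb\"uhl, T.~Erlebach, M.~Mihal\'ak, and M.~Nunkesser. Constant-factor approximation for minimum-weight (connected) dominating sets in unit disk graphs. In \emph{APPROX}, 2006.
\bibitem{AGKKW} S.~Arora, M.~Grigni, D.~Karger, P.~Klein, and A.~Woloszyn. A polynomial-time approximation scheme for weighted planar graph TSP. In \emph{SODA}, 1998.
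\bibitem{BBK} M.~de Berg, H.~L. Bodlaender, and S.~Kisfaludi-Bak. The homogeneous broadcast problem in narrow and wide strips. In \emph{WADS}, 2017.
\bibitem{BKW} M.~de Berg, S.~Kisfaludi-Bak, and G.~Woeginger. The dominating set problem in geometric intersection graphs. arXiv:1709.05182, 2017.
\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Information and Computation} 243, 2015.
\bibitem{CFM} I.~Caragiannis, M.~Flammini, and L.~Moscardelli. An exponential improvement on the MST heuristic for minimum energy broadcasting in ad hoc wireless networks. \emph{IEEE/ACM Transactions on Networking} 21, 2013.
\bibitem{Cheng} X.~Cheng, X.~Huang, D.~Li, W.~Wu, and D.-Z. Du. A polynomial-time approximation scheme for the minimum-connected dominating set in ad hoc wireless networks. \emph{Networks} 42, 2003.
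\bibitem{Clementi} A.~Clementi, P.~Crescenzi, P.~Penna, G.~Rossi, and P.~Vocca. On the complexity of computing minimum energy consumption broadcast subgraphs. In \emph{STACS}, 2001.
\bibitem{CCKMM} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, P.~N. Klein, C.~Mathieu, and D.~Meierfrankenfeld. Approximating connectivity domination in weighted bounded-genus graphs. In \emph{STOC}, 2016.
\bibitem{DFHT} E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. \emph{ACM Transactions on Algorithms} 1, 2005.
\bibitem{EvL} T.~Erlebach and E.~J. van Leeuwen. PTAS for weighted set cover on unit squares. In \emph{APPROX}, 2010.
\bibitem{Fuchs} B.~Fuchs. On the hardness of range assignment problems. \emph{Networks} 52, 2008.
\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM} 32, 1985.
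\bibitem{LJ} J.~Li and Y.~Jin. A PTAS for the weighted unit disk cover problem. In \emph{ICALP}, 2015. arXiv:1502.04918.
\bibitem{Marx} D.~Marx. Parameterized complexity of independence and domination on geometric graphs. In \emph{IWPEC}, 2006.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14, 1994.
\bibitem{Wan} P.-J. Wan, G.~C\u{a}linescu, X.-Y. Li, and O.~Frieder. Minimum-energy broadcasting in static ad hoc wireless networks. \emph{Wireless Networks} 8, 2002.
\end{thebibliography}

\end{document}
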